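\documentclass[reqno,11pt]{amsart}
\usepackage[top=2.0cm,bottom=2.0cm,left=3cm,right=3cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ddt}{\tfrac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}

\begin{document}

\title[Compressible Ericksen--Leslie model with inertia]{A short proof of well-posedness for the compressible parabolic-hyperbolic Ericksen--Leslie model}
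\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jiang, Luo and Tang showed that the compressible Ericksen--Leslie system with inertia has a unique local solution for large data, and a global one for small data when the director is damped. We give a short proof of both results, in dimensions two and three, under the same conditions on the regularity and on the Leslie coefficients. With the angular velocity of the director as an unknown, the Lagrange multiplier disappears and the system becomes symmetric. A single commutator estimate then serves both for constructing solutions and for continuing them for all time.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The compressible Ericksen--Leslie model with inertia}
In the continuum theory of Ericksen \cite{Er} and Leslie \cite{Le}, a nematic liquid crystal filling $\R^N$, $N=2,3$, is described by a density $\rho>0$, a velocity $u\in\R^N$ and a director $d\in\mathbb{S}^{N-1}$. We use the equations in the form given in \cite{JLT}:
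\begin{equation}\label{EL}
\left\{\begin{aligned}
&\p_t\rho+\dv(\rho u)=0,\\
&\p_t(\rho u)+\dv(\rho u\otimes u)+\nabla p(\rho)=\dv(\Sigma_1+\Sigma_2+\Sigma_3),\\
&\rho\ddot d=\Delta d+\Gamma d+\lambda_1 n+\lambda_2Ad,\qquad |d|=1 .
\end{aligned}\right.
\end{equation}
A dot stands for $\p_t+u\cdot\nabla$, repeated indices are summed, $(\dv\Sigma)_i=\p_j\Sigma_{ji}$, and
\[
A_{ij}=\tfrac12(\p_ju_i+\p_iu_j),\quad B_{ij}=\tfrac12(\p_ju_i-\p_iu_j),\quad (Bd)_i=B_{ki}d_k,\quad n=\dot d+Bd .
\]
The stresses and the Lagrange multiplier are
\begin{gather*}
\Sigma_1=\mu_4A+\xi(\dv u)I,\qquad (\Sigma_2)_{ji}=\tfrac12|\nabla d|^2\delta_{ij}-\p_id\cdot\p_jd,\\
(\Sigma_3)_{ji}=\mu_1(d\cdot Ad)d_id_j+\mu_2d_jn_i+\mu_3d_in_j+\mu_5d_j(Ad)_i+\mu_6d_i(Ad)_j,\\
\Gamma=-\rho|\dot d|^2+|\nabla d|^2-\lambda_2\,d\cdot Ad .
\end{gather*}
The Leslie coefficients are constants, linked by
\begin{equation}\label{rel}
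\lambda_1=\mu_2-\mu_3,\qquad \lambda_2=\mu_5-\mu_6=-(\mu_2+\mu_3).
\end{equation}
The pressure may be any smooth function on $(0,\infty)$ with $p'>0$. This covers the law $p=a\rho^\gamma$, $\gamma\ge1$, of \cite{JLT}.

\subsection{Previous results: incompressible model}
Without the inertial term the director equation is parabolic. For the general system of that type, Wang, Zhang and Zhang \cite{WZZ} obtained well-posedness from a reformulation whose energy law does not depend on the constraint $|d|=1$.

With inertia, Chechkin, Ratiu, Romanov and Samokhin \cite{CRRS} constructed short-time strong solutions in periodic and bounded domains. Jiang and Luo \cite{JL} treated the full Leslie stress in the whole space, locally for large data and, when $\lambda_1<0$, globally for small data. Small global solutions in some undamped three-dimensional cases are due to Cai and Wang \cite{CW} and to Huang, Jiang, Luo and Zhao \cite{HJLZ1}.

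\subsection{Previous results: compressible model}
The two theorems below are due to Jiang, Luo and Tang \cite{JLT}. Their proof first solves the director equation for given $(\rho,u)$, recovers $|d|=1$ as in \cite{JL} from an auxiliary wave equation, and then iterates between the fluid and the director. It contains separate higher order energy computations for the full system, the mollified director equation, the iterates and the small solutions. Later work concerns the incompressible limit \cite{GJLLT} and a simplified undamped model in three dimensions \cite{HJLZ2}.

\subsection{Main results}
We prescribe
\begin{equation}\label{data}
(\rho,u,d,\dot d)|_{t=0}=(\rho^{in},u^{in},d^{in},\tilde d^{in}),\qquad |d^{in}|=1,\quad d^{in}\cdot\tilde d^{in}=0,
\end{equation}
and assume throughout that
\begin{equation}\label{coef}
\mu_1\ge0,\quad \mu_4>0,\quad \tfrac12\mu_4+\xi\ge0,\quad \lambda_1\le0,\quad \mu_5+\mu_6+\tfrac{\lambda_2^2}{\lambda_1}\ge0 .
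\end{equation}
If $\lambda_1=0$, the last condition is understood as $\lambda_2=0$ and $\mu_5+\mu_6\ge 0$, and quotients by $\lambda_1$ are read as $0$.

Fix an integer $s>\frac N2+1$, so that $s\ge3$. We write $\la\cdot,\cdot\ra$ for the $L^2$ product, $\la f,g\ra_m=\sum_{|\alpha|\le m}\la\p^\alpha f,\p^\alpha g\ra$ for the $H^m$ product, and $|\cdot|_m$ for its norm. All constants may depend on $N$, $s$, $p$ and the Leslie coefficients. Solutions on $[0,T]$ are sought in the class
\begin{equation}\label{class}
\rho,\rho^{-1}\in L^\infty_{t,x},\quad \nabla\rho\in L^\infty_tH^{s-1},\quad u,\dot d,\nabla d\in L^\infty_tH^s,\quad u\in L^2_tH^{s+1}.
\end{equation}
Their energy is
\[
E(t)=\sum_{k=1}^s\int\tfrac{p'(\rho)}{\rho}|\nabla^k\rho|^2\,\mathrm{d}x+\sum_{k=0}^s\int\big(\rho|\nabla^ku|^2+\rho|\nabla^k\dot d|^2+|\nabla^{k+1}d|^2\big)\,\mathrm{d}x ,
\]
and $E^{in}$ is the same expression for the data.

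\begin{theorem}[Local existence]\label{T1}
Suppose that $E^{in}<\infty$ and $0<\underline\rho\le\rho^{in}\le\bar\rho$. There are $T,C_0>0$, determined by $E^{in}$, $\underline\rho$ and $\bar\rho$, such that \eqref{EL}, \eqref{data} has exactly one solution on $[0,T]$ in the class \eqref{class}, and
\[
E(t)+\tfrac12\mu_4\int_0^t|\nabla u|_s^2\,\mathrm{d}t'\le C_0\qquad(0\le t\le T).
\]
\end{theorem}

\begin{remark}
In the arXiv version of \cite{JLT} the energy also contains a multiple of $\int\rho^\gamma\,\mathrm{d}x$. This integral is infinite when $\rho\ge\underline\rho>0$, so we have removed it from the hypothesis and from the conclusion. We assume nothing in its place. The bounds on $\rho$ and $\rho^{-1}$ in \eqref{class} do not weaken the uniqueness statement, since they follow from the continuity equation when $\nabla u$ is bounded.
\end{remark}

For the global result put $\tilde E(t)=|\rho-1|_s^2+|u|_s^2+|\dot d|_s^2+|\nabla d|_s^2$, with initial value $\tilde E^{in}$.

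\begin{theorem}[Global existence]\label{T2}
Suppose in addition that $\lambda_1<0$. There are $\eps_0,C_1>0$ such that, if $\tilde E^{in}<\eps_0$, the unique solution of \eqref{EL}, \eqref{data} exists for all $t\ge0$ and
\[
\sup_{t\ge0}\tilde E(t)+\int_0^\infty\Big(\tfrac12\mu_4|\nabla u|_s^2+(\tfrac12\mu_4+\xi)|\dv u|_s^2\Big)\,\mathrm{d}t\le C_1\tilde E^{in}.
\]
\end{theorem}

The proof uses $\log\rho$ and the angular velocity $\nu=d\times\dot d$ as unknowns. The density is then positive by definition, $\Gamma$ does not appear, and $|d|=1$ follows from an ordinary differential equation. The system for $(\log\rho,u,\nu,\nabla d)$ is symmetric, and all its viscous terms form one operator $\cL^*M(d)\cL$. The higher order estimate therefore involves only three commutators and two quadratic terms, none of which has to be expanded (Lemma \ref{apriori}). We prove it once, for the system and its mollification together. No iteration and no separate theory of the director equation are needed. The analytic inequalities that we quote are those of Lemma \ref{tools}; no existence theorem for partial differential equations is used.

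The individual devices are known, and the simplification comes from combining them. The formulation in terms of $\nu$ can be found in Gay-Balmaz and Ratiu \cite{GR} and is used in \cite{CRRS}. Keeping the constraint out of the energy law is in the spirit of \cite{WZZ}. The mollification is the usual one for symmetric hyperbolic systems \cite[Chapter 16]{Ta}. The global argument follows the energy method of Matsumura and Nishida \cite{MN} and Kawashima \cite{Ka}, with essentially the same two cross terms as in \cite{JLT}.

Section \ref{S2} contains the reformulation and its energy law, and Section \ref{S3} the a priori estimate. Theorems \ref{T1} and \ref{T2} are proved in Sections \ref{S4} and \ref{S5}.

\section{Symmetric form and basic energy law}\label{S2}

For $\eps>0$ let $J_\eps$ be convolution with $\eps^{-N}\chi(x/\eps)$, where $\chi\in C_c^\infty$ is even, nonnegative and of integral $1$. Let $J_0$ be the identity. We recall the Sobolev and Moser inequalities, Ladyzhenskaya's inequality and Friedrichs' lemma; see \cite[Chapter 2]{Ma}, \cite[Chapter 13]{Ta} and \cite{Fr}.

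\begin{lemma}\label{tools}
\emph{(a)} $H^{s-1}$ is an algebra embedded in $L^\infty$. If $f\in L^\infty$, $\nabla f\in H^{s-1}$ and $\Phi$ is smooth, then
\begin{align*}
|fg|_m&\le C(|f|_{L^\infty}+|\nabla f|_{s-1})|g|_m&&(m=s-1,\ s),\\
|[\p^\alpha,f]g|_0&\le C|\nabla f|_{s-1}|g|_{s-1}&&(|\alpha|\le s),\\
|\nabla\Phi(f)|_{s-1}&\le C(\Phi,|f|_{L^\infty})|\nabla f|_{s-1}.
\end{align*}
\emph{(b)} $|f|_{L^4}^2\le C|f|_0^{2-N/2}|\nabla f|_0^{N/2}\le C|f|_1|\nabla f|_0$ for $f\in H^1$.

\noindent\emph{(c)} If $f\in W^{1,\infty}$ and $g\in H^{-1}$, then $|[J_\delta,f]g|_0\le C|f|_{W^{1,\infty}}|g|_{H^{-1}}$ for $0<\delta\le1$, and $[J_\delta,f]g\to0$ in $L^2$ as $\delta\to0$.
\end{lemma}

\subsection{The angular velocity}
For $N=3$ the new unknown $\nu$ takes values in $\R^3$. For $N=2$ we regard $\R^2$ as the horizontal plane of $\R^3$ and take $\nu$ vertical. Put $\rho=e^r$ and $\kappa=\rho p'(\rho)$. We consider the following system for $V=(r,u,\nu,d)$, with no constraint on $d\in\R^N$:
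\begin{equation}\label{sys}
\left\{\begin{aligned}
\kappa\dot r+\kappa\dv u&=0,\\
\rho\dot u+\kappa\nabla r&=\dv(\sigma+\Sigma_2),\\
\rho\dot\nu-d\times\Delta d&=\tau,\\
\dot d&=\nu\times d .
\end{aligned}\right.
\end{equation}
Here $\sigma$ is $\Sigma_1+\Sigma_3$ evaluated with $n=\nu\times d+Bd$, and
\[
\tau=\lambda_1\nu+d\times(\lambda_1Bd+\lambda_2Ad).
\]
To each $V$ we attach
\[
F_k=\p_kd,\qquad U=(r,u,\nu,F),\qquad X=|\nabla r|_{s-1}+|(u,\nu,F)|_s,\qquad \|V\|=|(r,d)|_{L^\infty}+X .
\]
Let $\cX$ be the Banach space with norm $\|\cdot\|$. A \emph{solution} of \eqref{sys} on $[0,T]$ means a distributional solution with $V\in L^\infty_t\cX$ and $u\in L^2_tH^{s+1}$. For such a solution the equations give $\p_tu\in L^2_tH^{s-1}$ and $\p_t(r,\nu,d,F)\in L^\infty_tH^{s-1}$. By interpolation, $V$, $\nabla V$ and $\nabla^2d$ are bounded and continuous, so $r$, $\nu$ and $d$ are $C^1$ in $(t,x)$.

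\begin{lemma}\label{equiv}
The substitution $r=\log\rho$, $\nu=d\times\dot d$ is a bijection from the solutions of \eqref{EL}, \eqref{data} in the class \eqref{class} onto the solutions of \eqref{sys} with initial value
$V^{in}=(\log\rho^{in},u^{in},d^{in}\times\tilde d^{in},d^{in})$.
\end{lemma}

\begin{proof}
The function spaces correspond by Lemma \ref{tools}(a), and the first two equations of the two systems agree once $\dot d=\nu\times d$. For a solution of \eqref{EL} we have $d\cdot\dot d=0$, hence $\nu\times d=\dot d$. Also $\dot\nu=d\times\ddot d$, so applying $d\,\times$ to the director equation gives the third equation of \eqref{sys}.

Conversely, \eqref{sys} implies
\[
(\p_t+u\cdot\nabla)|d|^2=0,\qquad \rho(\p_t+u\cdot\nabla)(\nu\cdot d)=\lambda_1\,\nu\cdot d .
\]
Integrating along the flow of $u$ gives $|d|=1$ and $\nu\cdot d=0$. Thus $\nu=d\times\dot d$, and the third equation says that $R=\rho\ddot d-\Delta d-\lambda_1n-\lambda_2Ad$ is parallel to $d$. Since $d\cdot\ddot d=-|\dot d|^2$, $d\cdot\Delta d=-|\nabla d|^2$ and $d\cdot n=0$, we have $d\cdot R=\Gamma$. Hence $R=\Gamma d$.
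\end{proof}

\subsection{The symmetric form}
Differentiating the last equation of \eqref{sys} gives
\[
\dot F_k+d\times\p_k\nu=\nu\times F_k-(\p_ku_j)F_j .
\]
Let $\cL U=(\nabla u,\nu)$, where $(\nabla u)_{ji}=\p_ju_i$. The formal adjoint of $\cL$ is $\cL^*(G,g)=(0,-\dv G,g,0)$. The pair $(\sigma,-\tau)$ is linear in $\cL U$, so it equals $M\cL U$ for a matrix $M=M(d)$ that is polynomial in $d$. The equations for $U$ now read
\begin{equation}\label{sym}
S_0\p_tU=\cN(V):=-S_j\p_jU-\cL^*(M\cL U+P)+Q .
\end{equation}
Here $P=(\Sigma_2,0)$ is quadratic in $F$, the term $Q=\big(0,0,0,(\nu\times F_k-(\p_ku_j)F_j)_k\big)$ is bilinear in $F$ and $\cL U$, and
\[
S_0=\operatorname{diag}(\kappa,\rho,\rho,1),\qquad
S_jU'=u_jS_0U'+\big(\kappa u_j',\ \kappa r'e_j,\ -d\times F_j',\ (\delta_{jk}\,d\times\nu')_k\big)
\]
for $1\le j\le N$ and any vector $U'=(r',u',\nu',F')$. These matrices are smooth functions of $V$. The matrix $S_0$ is positive, and each $S_j$ is symmetric because $-(d\times a)\cdot b=a\cdot(d\times b)$.

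The Leslie coefficients enter the estimates only through the next lemma. Its first part does not require $|d|=1$.

\begin{lemma}\label{coercive}
Let $d\in L^\infty$, and let $W$ be any field with $W,\cL W\in L^2$. Then
\begin{equation}\label{garding}
\la M(d)\cL W,\cL W\ra\ge\tfrac12\mu_4|\cL W|_0^2-C(1+|d|_{L^\infty}^2)|W|_0^2 .
\end{equation}
If $\lambda_1<0$ and $|d|=1$, then for a constant $c_0>0$
\begin{equation}\label{strict}
\la M(d)\cL W,\cL W\ra\ge c_0|\cL W|_0^2 .
\end{equation}
\end{lemma}

\begin{proof}
Write $\cL W=(\nabla u,\nu)$, $w=\nu\times d$ and $n=w+Bd$. From $\p_ju_i=A_{ij}+B_{ij}$, \eqref{rel} and $\nu\cdot(d\times a)=w\cdot a$ we get
\begin{align*}
\Sigma_3:\nabla u&=\mu_1(d\cdot Ad)^2+(\mu_5+\mu_6)|Ad|^2-\lambda_2\,n\cdot Ad-(\lambda_1n+\lambda_2Ad)\cdot Bd,\\
\tau\cdot\nu&=(\lambda_1n+\lambda_2Ad)\cdot w+\lambda_1(|\nu|^2-|w|^2).
\end{align*}
Subtract the second line from the first, complete the square in $n$, and integrate $\Sigma_1:\nabla u$ by parts. The result is
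\begin{align*}
\la M\cL W,\cL W\ra={}&\tfrac12\mu_4|\nabla u|_0^2+(\tfrac12\mu_4+\xi)|\dv u|_0^2+\mu_1|d\cdot Ad|_0^2+\big(\mu_5+\mu_6+\tfrac{\lambda_2^2}{\lambda_1}\big)|Ad|_0^2\\
&+|\lambda_1|\Big(\big|n+\tfrac{\lambda_2}{\lambda_1}Ad\big|_0^2+|\nu|_0^2-|w|_0^2\Big).
\end{align*}
With \eqref{coef} and $|w|\le|d||\nu|$ this gives \eqref{garding}. If $|d|=1$, then $|\nu|^2-|w|^2\ge0$ and
\[
|\nu|^2\le(|\nu|^2-|w|^2)+2\big|n+\tfrac{\lambda_2}{\lambda_1}Ad\big|^2+C|\nabla u|^2,
\]
which gives \eqref{strict} when $\lambda_1<0$.
\end{proof}

\subsection{The energy law}
We state the energy law for a linear equation, so that it applies to $U$, to its derivatives and to the difference of two solutions.

\begin{proposition}\label{law}
Let $S_0,\dots,S_N$ be symmetric matrix fields in $L^\infty(0,T;W^{1,\infty})$, with $S_0$ uniformly positive, and let $\p_tS_0$ and $M$ be bounded. Let $\eps\ge0$, $W\in L^\infty_tL^2$, $\p_tW\in L^2_tH^{-1}$ and $\tilde W=J_\eps W$. Suppose that $\cL\tilde W,f,h\in L^2_{t,x}$ and
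\begin{equation}\label{lin}
S_0\p_tW+J_\eps\big[S_j\p_j\tilde W+\cL^*(M\cL\tilde W+h)\big]=f .
\end{equation}
Then $W\in C([0,T];L^2)$, the function $\la S_0W,W\ra$ is absolutely continuous, and
\begin{equation}\label{energy}
\begin{aligned}
&\tfrac12\ddt\la S_0W,W\ra+\la M\cL\tilde W,\cL\tilde W\ra\\
&\qquad=\tfrac12\la(\p_tS_0)W,W\ra+\tfrac12\la(\p_jS_j)\tilde W,\tilde W\ra-\la h,\cL\tilde W\ra+\la f,W\ra .
\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
If $\eps>0$, then \eqref{lin} shows that $\p_tW\in L^2_{t,x}$. Pair the equation with $W$, move $J_\eps$ onto $W$, and integrate by parts.

If $\eps=0$, then $W_\delta=J_\delta W$ satisfies
\[
S_0\p_tW_\delta+S_j\p_jW_\delta+\cL^*J_\delta(M\cL W+h)=J_\delta f-[J_\delta,S_0]\p_tW-[J_\delta,S_j]\p_jW .
\]
Both commutators tend to $0$ in $L^2_{t,x}$, by Lemma \ref{tools}(c) and dominated convergence. The hypotheses make $W$ weakly continuous with values in $L^2$. Pairing with $W_\delta$, integrating between any two times and letting $\delta\to0$ gives the integrated form of \eqref{energy}. Finally, $S_0$ is Lipschitz in time, so weak continuity of $W$ and continuity of $\la S_0W,W\ra$ imply strong continuity.
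\end{proof}

\section{\emph{A priori} estimate}\label{S3}

Write \eqref{sys} as $S_0(r)\p_tV=\cG(V)$, where the last block of $S_0$ now acts on $d$. For $\eps\ge0$ consider
\begin{equation}\label{reg}
S_0(r)\p_tV=J_\eps\cG(J_\eps V).
\end{equation}
For $\eps=0$ this is \eqref{sys}. For $\eps>0$ a solution will mean one in $C^1([0,T];\cX)$. The last block of $S_0$ is the identity and $J_\eps$ commutes with $\nabla$, so the computation that led to \eqref{sym} gives
\begin{equation}\label{regU}
S_0(r)\p_tU=J_\eps\cN(J_\eps V).
\end{equation}
In this section $S_0$ is evaluated at $V$, while $S_j$, $M$, $P$ and $Q$ are evaluated at $J_\eps V$. Put
\[
\tilde U=J_\eps U,\qquad Y=|\nabla U|_{s-1}+|\nu|_0,\qquad D=|\cL\tilde U|_s .
\]
Note that $Y\le CX$.

\begin{lemma}\label{apriori}
Let $V$ solve \eqref{reg} and let $1\le|\alpha|\le s$. Then $\p^\alpha U\in C([0,T];L^2)$, and for almost every $t$
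\begin{gather}
|\p_tU|_{s-1}\le C(Y+D),\label{dt}\\
\tfrac12\ddt\la S_0\p^\alpha U,\p^\alpha U\ra+\la M\cL\p^\alpha\tilde U,\cL\p^\alpha\tilde U\ra\le CXY(Y+D).\label{high}
\end{gather}
Here $C$ is a nondecreasing function of $\|V(t)\|$, independent of $\eps$.
\end{lemma}

\begin{proof}
The operator $J_\eps$ increases none of our norms. So Lemma \ref{tools}(a) gives
\begin{gather*}
|\nabla(S_0,S_0^{-1},S_j,M)|_{s-1}\le CX,\qquad |\cL\tilde U|_{s-1}\le CY,\qquad |M\cL\tilde U|_s\le CD,\\
|\nabla P|_{s-1}\le CXY,\qquad |Q|_s\le CXD .
\end{gather*}
Inserting these bounds into \eqref{regU} proves \eqref{dt}. In particular $|\p_tS_0|_{L^\infty}\le C(Y+D)$.

The derivative $W=\p^\alpha U$ solves \eqref{lin} with
\[
h=[\p^\alpha,M]\cL\tilde U+\p^\alpha P,\qquad
f=J_\eps\p^\alpha Q-[\p^\alpha,S_0]\p_tU-J_\eps[\p^\alpha,S_j]\p_j\tilde U .
\]
The commutator inequality gives $|h|_0\le CXY$ and $|f|_0\le CX(Y+D)$, so Proposition \ref{law} applies. Since $|W|_0\le Y$ and $|\cL\tilde W|_0\le D$, the right side of \eqref{energy} is at most
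\[
C\big((Y+D)Y^2+XY^2+XYD+X(Y+D)Y\big)\le CXY(Y+D).\qedhere
\]
\end{proof}

\section{Local existence: Proof of Theorem \ref{T1}}\label{S4}

By Lemma \ref{tools}(a), $\|V^{in}\|$ is bounded in terms of $E^{in}$, $\underline\rho$ and $\bar\rho$, and $E(t)$ is bounded in terms of $\|V(t)\|$. In view of Lemma \ref{equiv}, Theorem \ref{T1} is therefore a consequence of the following statement.

\begin{proposition}\label{local}
For each $K>0$ there are $T,K'>0$ such that, whenever $\|V^{in}\|\le K$, the system \eqref{sys} has a solution on $[0,T]$ with $V(0)=V^{in}$ and
\[
\sup_{[0,T]}\|V\|+\int_0^T|\nabla u|_s^2\,\mathrm{d}t\le K' .
\]
On any time interval there is at most one solution with a given initial value.
\end{proposition}

\begin{proof}
\emph{Step 1. Approximate solutions.} Each term of $\cG(V)$ is a smooth function of $(V,\nabla V)\in L^\infty$ times a component of $(\nu,\nabla V,\nabla^2V)\in L^2$. Hence $\cG:\cX\to L^2$ is Lipschitz on bounded sets. For $\eps>0$ the operator $J_\eps$ maps $L^2$ boundedly into $H^{s+1}$. By Lemma \ref{tools}(a), the map $V\mapsto S_0(r)^{-1}J_\eps\cG(J_\eps V)$ from $\cX$ to $\cX$ is then Lipschitz on bounded sets. Picard's theorem gives a solution $V_\eps$ of \eqref{reg} with $V_\eps(0)=V^{in}$, which continues as long as its norm stays bounded.

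\smallskip
\emph{Step 2. Uniform bounds.} For $V=V_\eps$ put
\[
H=\sum_{1\le|\alpha|\le s}\la S_0\p^\alpha U,\p^\alpha U\ra+|(r,d)|_{L^\infty}+|(u,\nu,F)|_0 .
\]
Each of $H$ and $\|V\|$ is bounded by a nondecreasing function of the other. In particular $H(0)\le H_0$, with $H_0$ depending only on $K$. Let $C$ again depend on $\|V\|$. By \eqref{dt} and $|\p_td|_{L^\infty}\le C$, the last two terms of $H$ are locally Lipschitz in time, with derivative at most $C(1+D)$. Together with \eqref{high} and \eqref{garding}, this gives $H'+\mu_4D^2\le C(1+D)$. By Young's inequality,
\[
H'+\tfrac12\mu_4D^2\le\Psi(H)
\]
for a positive nondecreasing function $\Psi$ independent of $\eps$. So $V_\eps$ exists up to the time $T=1/\Psi(H_0+1)$, and
\begin{equation}\label{unif}
H(t)+\tfrac12\mu_4\int_0^tD^2\,\mathrm{d}t'\le H_0+1\qquad(0\le t\le T).
\end{equation}

\smallskip
\emph{Step 3. The limit $\eps\to0$.} By \eqref{unif}, \eqref{dt} and the equation for $d$, the family $V_\eps-V^{in}$ is bounded in $L^\infty_tH^s\cap H^1_tH^{s-1}$. By the theorems of Rellich and Ascoli, a subsequence of $V_\eps$ converges in $C([0,T];H^2_{loc})$, hence locally uniformly, to some $V$ with $V(0)=V^{in}$. So does $J_\eps V_\eps$, because $|J_\eps V_\eps-V_\eps|_2\le C\eps|\nabla V_\eps|_2$.

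Every term of $\cG(V)$ is a smooth function of $V$ times at most two components of $(\nabla V,\nabla^2V)$. Hence $\cG(J_\eps V_\eps)\to\cG(V)$ in $L^1_{loc}$. Also $\p_tV_\eps\rightharpoonup\p_tV$ in $L^2_{t,x}$. Thus $V$ solves \eqref{sys}, and the required bound follows from \eqref{unif} by weak lower semicontinuity.

\smallskip
\emph{Step 4. Uniqueness.} Let $V$ and $\bar V$ be solutions with the same initial value, and mark with a bar the quantities that belong to $\bar V$. The differences $W=U-\bar U$ and $d-\bar d$ vanish at $t=0$, so they lie in $H^1_tL^2$. Moreover $W$ solves \eqref{lin} with $\eps=0$ and
\[
h=(M-\bar M)\cL\bar U+P-\bar P,\qquad f=Q-\bar Q-(S_0-\bar S_0)\p_t\bar U-(S_j-\bar S_j)\p_j\bar U .
\]
Put $y^2=\la S_0W,W\ra+|d-\bar d|_0^2$ and $b=1+|\p_t\bar U|_{L^\infty}\in L^2_t$. Since $V$, $U$, $\nabla U$ and their barred versions are bounded,
\[
|h|_0+|\p_t(d-\bar d)|_0\le Cy,\qquad |f|_0\le Cby+C|\cL W|_0 .
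\]
Now \eqref{energy} and \eqref{garding} give
\[
(y^2)'+\mu_4|\cL W|_0^2\le Cby^2+Cy|\cL W|_0 .
\]
The inequalities of Young and Gronwall yield $y=0$.
\end{proof}

\section{Global classical solution}\label{S5}

From now on $\lambda_1<0$ and $\eps=0$. Let $V$ correspond to a solution of \eqref{EL} on $[0,T]$ with $\rho^{in}-1\in H^s$. Then $|d|=1$ and $r(0)\in L^2$, so $U\in C([0,T];H^s)$ by Lemma \ref{apriori}.

\begin{lemma}\label{global}
There are $\delta\in(0,1]$ and $C_*\ge1$, independent of $T$ and of the solution, such that if $|U|_s\le\delta$ on $[0,T]$, then
\begin{equation}\label{bound}
|U(t)|_s^2+\int_0^t(Y^2+D^2)\,\mathrm{d}t'\le C_*|U(0)|_s^2\qquad(0\le t\le T).
\end{equation}
\end{lemma}

\begin{proof}
Since $|U|_s\le1$ and $|d|=1$, the norm $\|V\|$ is bounded by a fixed constant, and so are the constants of Lemma \ref{apriori}. Also $X\le C|U|_s$, and
\[
\cE=\sum_{|\alpha|\le s}\la S_0\p^\alpha U,\p^\alpha U\ra
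\]
is comparable to $|U|_s^2$.

\smallskip
\emph{Step 1. Dissipation of $\nabla u$ and $\nu$.} We first extend \eqref{high} to $\alpha=0$. Apply \eqref{energy} with $W=U$, $h=P$ and $f=Q$. The integrands on the right are bounded pointwise by $C|U|^2(|\nabla U|+|\nu|)$. This is clear for $P$ and $Q$, and for the terms that contain $\nabla r$, $\nabla u$ or $\p_tr=-u\cdot\nabla r-\dv u$. The remaining terms come from differentiating $d$ in $S_j$. They are $O(|F|^2|\nu|)$, because $d$ occurs only in the entries that couple $\nu$ to $F$. By Lemma \ref{tools}(b), the right side of \eqref{energy} is thus at most $C|U|_{L^4}^2Y\le C|U|_sY^2$. Adding \eqref{high} for $1\le|\alpha|\le s$ and using \eqref{strict}, we obtain
\begin{equation}\label{first}
\cE'+2c_0D^2\le C|U|_s(Y^2+D^2).
\end{equation}

\smallskip
\emph{Step 2. Dissipation of $\nabla r$ and $\nabla F$.} Put $w=\dot d=\nu\times d$, so that $|w|_s\le C|\nu|_s\le CD$. By \eqref{EL},
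\[
\p_tu+p'(1)\nabla r=f_1,\qquad \p_tw-\Delta d=f_2,
\]
where
\begin{align*}
f_1&=\big\{\rho^{-1}\dv\sigma-u\cdot\nabla u\big\}+(p'(1)-p'(\rho))\nabla r+\rho^{-1}\dv\Sigma_2,\\
f_2&=\big\{\rho^{-1}\big(\lambda_1n+\lambda_2Ad-\lambda_2(d\cdot Ad)d\big)-|w|^2d-u\cdot\nabla w\big\}\\
&\qquad+(\rho^{-1}-1)\Delta d+\rho^{-1}|F|^2d .
\end{align*}
By Lemma \ref{tools}, the terms in braces have $H^{s-1}$ norm at most $CD$, and the other four have norm at most $C|U|_sY$. For the last of them we use $\big||F|^2\big|_0\le C|F|_1|\nabla F|_0$ and $\big|\nabla|F|^2\big|_{s-1}\le C|F|_{s-1}|\nabla F|_{s-1}$. Define
\[
\cI=\la u,\nabla r\ra_{s-1}-\la w,\Delta d\ra_{s-1},\qquad\text{so that}\quad|\cI|\le C|U|_s^2 .
\]
The fields $r,u,w,F$ lie in $L^2_tH^s\cap H^1_tH^{s-1}$. This justifies, by mollification, the identity
\begin{align*}
\cI'+p'(1)|\nabla r|_{s-1}^2+|\Delta d|_{s-1}^2
={}&\la f_1,\nabla r\ra_{s-1}-\la f_2,\Delta d\ra_{s-1}\\
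&-\la\dv u,\p_tr\ra_{s-1}+\la\p_jw,\p_tF_j\ra_{s-1}.
\end{align*}
By \eqref{dt} and the bounds on $f_1$ and $f_2$, the right side is at most $CD(Y+D)+C|U|_sY^2$. Plancherel's theorem gives $|\Delta d|_{s-1}=|\nabla F|_{s-1}$, so $Y^2\le C(|\nabla r|_{s-1}^2+|\Delta d|_{s-1}^2+D^2)$. By Young's inequality there are $c_1,C_2>0$ with
\begin{equation}\label{second}
\cI'+c_1Y^2\le C_2D^2+C|U|_sY^2 .
\end{equation}

\smallskip
\emph{Step 3. Conclusion.} Fix $\eta>0$ so small that $\eta C_2\le c_0$ and $\eta|\cI|\le\frac12\cE$. From \eqref{first} and \eqref{second},
\[
(\cE+\eta\cI)'+c_0D^2+\eta c_1Y^2\le C\delta(Y^2+D^2).
\]
Choose $\delta$ with $C\delta\le\frac12\min(c_0,\eta c_1)$ and integrate in time. Since $\cE+\eta\cI$ is comparable to $|U|_s^2$, we get \eqref{bound}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
If $\eps_0$ is small, then $\frac12\le\rho^{in}\le2$, and Lemma \ref{tools}(a) gives
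\[
|U(0)|_s^2\le C\tilde E^{in}\le\delta^2/(4C_*).
\]
Let $[0,T^*)$ be the maximal interval of existence. As long as $|U|_s\le\delta$, the estimate \eqref{bound} improves this to $|U|_s\le\delta/2$. By continuity, \eqref{bound} holds on all of $[0,T^*)$. Hence $\|V\|$ is bounded there, and Proposition \ref{local} continues the solution from any $t<T^*$ for a time independent of $t$. So $T^*=\infty$. Finally, $\tilde E\le C|U|_s^2$ by Lemma \ref{tools}(a), and $|\nabla u|_s+|\dv u|_s\le CD$. The bound in the theorem therefore follows from \eqref{bound}.
\end{proof}

\end{document}
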